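\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rd}{\partial}
\newcommand{\omg}{\omega}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbS}{\mathbb S}

\begin{document}

\title{A barrier proof of global regularity for axisymmetric,\\ single-signed vorticity in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axisymmetric Euler flows without swirl in $\bbR^d$, $d\geq3$, whose vorticity $\omg$ has one sign and compact support, with $r^{-(d-2)}\omg$ bounded. Lim \cite{Lim} proved that these flows are globally regular by showing that the radial extent of the support is $O((t\ln t)^{1/(d+1)})$. We give a short proof, which also removes the logarithm. We surround the vorticity by an expanding cylinder and integrate it against one weight that is singular on the cylinder. This integral does not increase in time, and it bounds the radial velocity on the cylinder, so the support never catches up. The argument needs no iteration, no hierarchy of moments, and no splitting of the Biot--Savart integral.
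\end{abstract}

\section{Introduction}

\subsection{Axisymmetric Euler flows without swirl}

Let $d\geq3$, and for $x\in\bbR^d$ put $r=|(x_1,\dots,x_{d-1})|$ and $z=x_d$. A solution of the Euler equations
\begin{equation}\label{eq_Euler}
\rd_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
is called \textit{axisymmetric without swirl} if $u=u^r(t,r,z)e^r+u^z(t,r,z)e^z$. Its vorticity is described by the scalar $\omg:=\rd_zu^r-\rd_ru^z$, and the \textit{relative vorticity} $\xi:=r^{-(d-2)}\omg$ is carried by the flow:
\begin{equation}\label{eq_transport}
\rd_t\xi+u\cdot\nabla\xi=0\qquad\text{for } r>0.
\end{equation}

Throughout, $u_0\in H^s(\bbR^d)$, $s>1+d/2$, is divergence-free and axisymmetric without swirl. By the local theory \cite{KL,KaPo} (see \cite{MT} for the symmetry), \eqref{eq_Euler} has a unique maximal solution
$$u\in C([0,T_{\max});H^s)\cap C^1([0,T_{\max});H^{s-1}),$$
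and this solution has the same symmetry. In particular, $u$ and $\nabla u$ are bounded and continuous on $[0,T]\times\bbR^d$ for $T<T_{\max}$. The flow map $\Phi_t$ preserves volume and the axis, and \eqref{eq_transport} means that $\xi(t)\circ\Phi_t=\xi_0$. Thus the sign of $\omg$ is preserved and $\supp\omg(t)=\Phi_t(\supp\omg_0)$. We write $\Phi_t^r$ for the radial coordinate of $\Phi_t$.

\subsection{Main result}

The following statement is \cite[Theorem 1.1]{Lim} with $(1+t)\ln(e+t)$ replaced by the smaller quantity $1+t$. The hypotheses and the dependence of the constant are unchanged.

\begin{thm}\label{thm_main}
Let $d\geq3$. Suppose that $\omg_0$ has one sign and compact support, and that $r^{-(d-2)}\omg_0\in L^\infty(\bbR^d)$. Then $T_{\max}=\infty$ and
\begin{equation}\label{eq_main}
\nrm{\omg(t)}_{L^\infty(\bbR^d)}\leq C(1+t)^{(d-2)/(d+1)}\qquad\text{for all } t\geq0.
\end{equation}
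The constant $C$ is determined by $d$, $\nrm{r\omg_0}_{L^1(\bbR^d)}$, $\nrm{r^{-(d-2)}\omg_0}_{L^\infty(\bbR^d)}$, and the largest value $S_0$ of $r$ on $\supp\omg_0$.
\end{thm}

\begin{rmk}
Let $S(t)$ be the largest value of $r$ reached by the support of $\omg$ up to time $t$. The theorem will follow from the explicit confinement estimate
\begin{equation}\label{eq_S}
S(t)^{d+1}\leq e\big[S_0^{d+1}+d(d+1)^2It\big],\qquad
I:=\int_0^\infty\!\!\int_{\bbR}r^{d-1}|\omg_0|\,dzdr=\frac{\nrm{r\omg_0}_{L^1(\bbR^d)}}{|\bbS^{d-2}|}.
\end{equation}
The boundedness of $\xi_0$ plays no role in \eqref{eq_S}. It is used only to pass from $S(t)$ to $\nrm{\omg(t)}_{L^\infty}$.
\end{rmk}

\subsection{Earlier work and key ideas}

\noindent\textbf{The continuation criterion.} Besides the local theory, the only result we quote is the Beale--Kato--Majda criterion (\cite{BKM} for $d=3$, \cite{KaPo} in general): if $T_{\max}<\infty$, then the $L^\infty$ norm of the antisymmetric part of $\nabla u$ is not integrable on $[0,T_{\max})$. Here that antisymmetric part is a constant multiple of $\omg\,(e^r\otimes e^z-e^z\otimes e^r)$, so
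\begin{equation}\label{eq_BKM}
T_{\max}<\infty\quad\Longrightarrow\quad\int_0^{T_{\max}}\nrm{\omg(t)}_{L^\infty(\bbR^d)}\,dt=\infty.
\end{equation}

\medskip

\noindent\textbf{Confinement in the plane.} For non-negative planar vorticity, Marchioro \cite{M94} bounded the radius of the support by $O(t^{1/3})$, and Iftimie--Sideris--Gamblin \cite{ISG99} by $O((t\ln t)^{1/4})$. From these works we take the device of symmetrizing the time derivative of a weighted integral of $\omg$. The appendix of \cite{ISG99} gives a second proof by high-order moments. Recently Cao--Fan--Wang \cite{CFW} refined that proof and obtained $O(t^{1/4})$, even for $L^1$ weak solutions. They derive a convolution inequality for the moments, assemble the first $N$ moments into a polynomial, bound this polynomial along a curve by a comparison function, and let the order tend to infinity.

\medskip

\noindent\textbf{Confinement of axisymmetric flows.} Maffei--Marchioro \cite{MM01} proved $S(t)=O(t^{1/4}\ln t)$ for $d=3$. Lim \cite{Lim} developed their method to get $S(t)=O((t\ln t)^{1/(d+1)})$ for all $d\geq3$. That proof compares the masses of vorticity outside two nearby cylinders, by a case analysis of the kernel, and iterates the comparison about $\ln r$ times. The resulting decay of the mass is inserted into a separate estimate of $u^r$, which involves $\nrm{\xi_0}_{L^\infty}$. The number of iterations is the source of the logarithm. To our knowledge, \eqref{eq_S} is the first such bound without a logarithm in any dimension $d\geq 3$.

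\medskip

\noindent\textbf{Related regularity results.} Before \cite{Lim}, Choi--Jeong--Lim \cite{CJL} had obtained global regularity for single-signed vorticity when $d\leq7$. For compactly supported vorticity with bounded $\xi_0$, no sign condition is needed when $d=3$ \cite{UY}, $d=4$ \cite{CJL}, or $d=5,6$ \cite{LJ}.

\medskip

\noindent\textbf{One monotone quantity.} We place a barrier at $r^{d+1}=b(t)$ and follow the single integral
$$G(t)=\iint\frac{r^{d-1}\omg(t,r,z)}{b(t)-r^{d+1}}\,dzdr.$$
The weight has the same singularity as our bound for the Biot--Savart kernel. For this reason one condition, $AG<b'/b$ with $A=A(d)$, does two jobs: it keeps $G$ from increasing, and it makes the fluid at the barrier slower than the barrier.

Potentials of the form $\sum_i(b-\lambda_i)^{-1}$ with a moving $b$ are familiar from the barrier method of Batson--Spielman--Srivastava \cite{BSS} for eigenvalues. They also appear, as Stieltjes transforms along characteristics, in the study of the edge of Dyson Brownian motion (see e.g.\ \cite{AH,Unt}). In fluid mechanics the closest argument is that of \cite{CFW}: expanding $bG$ in powers of $1/b$ gives the axisymmetric analogue of their polynomial, with $N=\infty$. What is new here is that the expansion can be avoided. The function $G$ satisfies a differential inequality directly, and it controls the velocity at a first contact with the barrier.

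\medskip

\noindent Section \ref{sec_kernel} derives the kernel of $u^r$ and the one bound on it that we need. Section \ref{sec_barrier} sets up the barrier and proves the two inequalities involving $G$. They are combined in Section \ref{sec_proof}.

\section{The radial velocity for any $d\geq3$}\label{sec_kernel}

\subsection{An explicit formula for $u^r/r$}

Write $y=(r,z)$ and $\bar y=(\bar r,\bar z)$ for points of $\Pi:=(0,\infty)\times\bbR$. A bar over a function means that it is evaluated at $\bar y$. We set
$$q:=r^{d+1},\qquad d\nu:=r^{d-1}\omg(t,r,z)\,dzdr,\qquad A:=\frac{d(d+1)^2}{2}.$$

Fix $t<T_{\max}$, so that $\omg$ is bounded and compactly supported. We first recall how the axisymmetric Biot--Savart law is obtained (cf.\ \cite{MT,CJL}). Since $\nabla\cdot u=0$, the first Cartesian component of $u$ satisfies
$$\Delta u_1=\sum_j\rd_j(\rd_ju_1-\rd_1u_j)=\rd_z(\omg x_1/r).$$
As $u_1$ vanishes at infinity, it is the convolution of $\omg x_1/r$ with $z/(|\bbS^{d-1}||x|^d)$. Evaluating at $(r,0,\dots,0,z)$ and using $|\bbS^{d-3}|/|\bbS^{d-1}|=(d-2)/(2\pi)$, we get
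$$u^r(y)=\frac{d-2}{2\pi}\int_\Pi(z-\bar z)\bigg(\int_0^\pi\frac{\cos\theta\,\sin^{d-3}\theta}{D^d}\,d\theta\bigg)\bar r^{d-2}\bar\omg\,d\bar y,$$
where
$$D=D(\theta):=\big[(\bar r-r\cos\theta)^2+r^2\sin^2\theta+(z-\bar z)^2\big]^{1/2}.$$
Now $(d-2)\cos\theta\sin^{d-3}\theta=(\sin^{d-2}\theta)'$ and $DD'=r\bar r\sin\theta$. An integration by parts in $\theta$ therefore gives
\begin{equation}\label{eq_BS}
\frac{u^r(y)}{r}=\int_\Pi K(y,\bar y)\,d\bar\nu,\qquad
K(y,\bar y):=\frac{d}{2\pi}\int_0^\pi\frac{(z-\bar z)\sin^{d-1}\theta}{D^{d+2}}\,d\theta.
\end{equation}
Since $D^2=r^2+\bar r^2-2r\bar r\cos\theta+(z-\bar z)^2$ is symmetric in $y$ and $\bar y$, we have $K(\bar y,y)=-K(y,\bar y)$.

\subsection{A pointwise estimate of the kernel}

Up to the constant, the next bound also follows from the kernel estimates in \cite{FeSv,CJL}. A direct proof is shorter.

\begin{lem}\label{lem_K}
For distinct $y,\bar y\in\Pi$,
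\begin{equation}\label{eq_K}
|K(y,\bar y)|\leq\frac{d}{2\max\{r,\bar r\}^{d}\,|y-\bar y|},\qquad\text{and hence}\qquad
(d+1)\,|q-\bar q|\,|K(y,\bar y)|\leq A.
\end{equation}
\end{lem}

\begin{proof}
By antisymmetry we may assume $r\geq\bar r$. We use $|z-\bar z|\leq D$, $r\sin\theta\leq D$, and the elementary formula $\int_0^\pi(\alpha-\beta\cos\theta)^{-1}d\theta=\pi/\sqrt{(\alpha-\beta)(\alpha+\beta)}$ for $\alpha>\beta\geq0$. They give
$$|K|\leq\frac{d}{2\pi r^{d-1}}\int_0^\pi\frac{d\theta}{D^2}=\frac{d}{2r^{d-1}D(0)D(\pi)}.$$
The first bound follows because $D(0)=|y-\bar y|$ and $D(\pi)\geq r$. For the second, note that $0\leq q-\bar q\leq(d+1)r^d|y-\bar y|$.
\end{proof}

\section{Confinement of a single-signed vorticity for any $d\geq3$}\label{sec_barrier}

\subsection{The barrier and the estimate of $u^r$ on it}

The case $\omg_0\equiv0$ is trivial, and the reflection $z\mapsto-z$ reverses the sign of the vorticity. So we assume from now on that $\omg_0\geq0$ and $I>0$. Then $\nu$ is a positive measure at each time. Fix $T\in(0,T_{\max})$ and define
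\begin{equation}\label{eq_b}
b(t):=\big(S_0^{d+1}+2AIT\big)e^{t/T},\qquad\text{so that}\qquad b'=b/T.
\end{equation}
At any time $t\in[0,T]$ such that $q\leq b(t)$ on $\supp\omg(t)$, let
$$w:=\frac{1}{b(t)-q},\qquad G(t):=\int w\,d\nu\in[0,\infty].$$
Here integrals against $\nu$ are taken over its support, and $w=+\infty$ where $q=b(t)$. At time $0$ the measure $\nu$ has mass $I$ and $w\leq1/(2AIT)$ on its support. Hence
\begin{equation}\label{eq_G0}
AG(0)\leq\frac{1}{2T}.
\end{equation}

Along a particle path, $q$ changes at the rate $(d+1)r^du^r$. On the barrier this rate is controlled by $G$.

\begin{lem}\label{lem_speed}
If $q\leq b(t)$ on $\supp\omg(t)$, then $(d+1)r^du^r\leq Ab(t)G(t)$ at every point where $q=b(t)$.
\end{lem}

\begin{proof}
At such a point $y$, Lemma \ref{lem_K} says that $(d+1)|K(y,\bar y)|\leq A\bar w$ for $\bar y\neq y$ in the support. Insert this in \eqref{eq_BS} and multiply by $r^{d+1}=b(t)$.
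\end{proof}

It remains to see that \eqref{eq_G0} persists up to and including a first contact with the barrier.

\begin{prop}\label{prop_G}
Let $t_*\in(0,T]$, and suppose that $q<b(t)$ on $\supp\omg(t)$ for every $t\in[0,t_*)$. Then $AG(t)\leq1/(2T)$ for every $t\in[0,t_*]$.
\end{prop}

We deduce this in Section \ref{sec_proof} from the following lemma.

\subsection{A differential inequality}

\begin{lem}\label{lem_dG}
Under the hypothesis of Proposition \ref{prop_G}, the function $G$ is $C^1$ on $[0,t_*)$ and
\begin{equation}\label{eq_dG}
G'\leq(AbG-b')\int w^2\,d\nu.
\end{equation}
\end{lem}

\begin{proof}
The flow preserves both $\xi$ and the volume $r^{d-2}dzdr$, so it transports the measure $\omg\,dzdr$. Thus
\begin{equation}\label{eq_Lag}
G(t)=\int_{\{\omg_0>0\}}\frac{(\Phi_t^r)^{d-1}}{b(t)-(\Phi_t^r)^{d+1}}\,\omg_0\,dzdr.
\end{equation}
On compact subintervals of $[0,t_*)$ the denominator is bounded away from zero, because $\supp\omg_0$ is compact. So we may differentiate under the integral. Since $qw=bw-1$, we have
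$$r\,\rd_r(r^{d-1}w)=r^{d-1}h,\qquad h:=(d-1)w+(d+1)qw^2=(d+1)bw^2-2w.$$
By \eqref{eq_BS} and the antisymmetry of $K$, it follows that
\begin{equation}\label{eq_sym}
G'+b'\int w^2\,d\nu=\int h\,\frac{u^r}{r}\,d\nu=\frac12\iint(h-\bar h)K\,d\nu\,d\bar\nu.
\end{equation}
Fubini's theorem applies because, on the compact support, $h$ and $\omg$ are bounded and $(r\bar r)^{d-1}|K|$ is at most a constant times $|y-\bar y|^{-1}$, by \eqref{eq_K}.

Next, $w-\bar w=(q-\bar q)w\bar w$, so
$$h-\bar h=\big[(d+1)b(w+\bar w)-2\big](q-\bar q)\,w\bar w.$$
The bracket is positive, as $bw\geq1$. Hence \eqref{eq_K} gives $|(h-\bar h)K|\leq Ab\,(w^2\bar w+w\bar w^2)$, and the right side of \eqref{eq_sym} is at most $AbG\int w^2\,d\nu$.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

\subsection{Proof of Proposition \ref{prop_G}}

\begin{proof}
By \eqref{eq_b} and \eqref{eq_dG}, we have $G'\leq0$ at every time in $[0,t_*)$ at which $AG\leq1/T$. By \eqref{eq_G0}, $AG$ starts strictly below $1/T$. It cannot reach this level in $[0,t_*)$, since it would be non-increasing up to the first time it did. So $G$ is non-increasing on $[0,t_*)$, and $AG\leq1/(2T)$ there. By continuity of the flow, $q\leq b(t_*)$ on $\supp\omg(t_*)$. Fatou's lemma, applied to \eqref{eq_Lag} as $t\uparrow t_*$, extends the bound to $t=t_*$.
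\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}
We claim that $q<b(t)$ on $\supp\omg(t)$ for all $t\in[0,T]$. This is true at $t=0$. If the claim fails, then by compactness of $\supp\omg_0$ there is a first time $t_*\in(0,T]$ at which it fails, and a point $x\in\supp\omg_0$ such that $Q(t):=\Phi_t^r(x)^{d+1}$ satisfies
$$Q<b\quad\text{on }[0,t_*),\qquad Q(t_*)=b(t_*).$$
In particular $Q'(t_*)\geq b'(t_*)$. But Lemma \ref{lem_speed} and Proposition \ref{prop_G} give
$$Q'(t_*)\leq Ab(t_*)G(t_*)\leq\frac{b(t_*)}{2T}<b'(t_*).$$
This contradiction proves the claim. Therefore
$$S(T)^{d+1}\leq b(T)=e\big[S_0^{d+1}+d(d+1)^2IT\big].$$
Since $T\in(0,T_{\max})$ was arbitrary, \eqref{eq_S} holds on $[0,T_{\max})$. On this interval, \eqref{eq_transport} yields
$$\nrm{\omg(t)}_{L^\infty(\bbR^d)}\leq\nrm{\xi_0}_{L^\infty(\bbR^d)}\,S(t)^{d-2}
\leq\nrm{\xi_0}_{L^\infty(\bbR^d)}\Big(e\big[S_0^{d+1}+d(d+1)^2It\big]\Big)^{(d-2)/(d+1)}.$$
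The right side is bounded on bounded time intervals, so $T_{\max}=\infty$ by \eqref{eq_BKM}. The same inequality then gives \eqref{eq_main}, with a constant depending only on the four stated quantities.
\end{proof}

\end{document}
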